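\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\cH}{\check H}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\let\eps=\varepsilon
\let\sub=\subseteq
\let\phi=\varphi
\let\es=\emptyset

\title{On the homology of Peano continua in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diestel and Spr\"ussel showed that the first singular homology group of a
compactified locally finite graph maps onto its first \v{C}ech group, and
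that the kernel is non-trivial if the latter is not finitely generated.
We extend this to all Peano continua in~$\RR^3$ and determine the kernel:
modulo torsion it is always $\Z^\N/\bigoplus_\N\Z$. We then show that
torsion does occur, which disproves a conjecture of Conner, Herfort, Kent
and Pave\v{s}i\'c. In $\RR^4$ the kernel can be trivial.
\end{abstract}

\section{Introduction}

The Freudenthal compactification $|G|$ of a connected locally finite graph
$G$ has two natural first homology groups. One is the singular
group~$H_1(|G|)$. The other is the topological cycle space of~$G$, which is
the \v{C}ech group~$\cH_1(|G|)$. The main theorem of Diestel and
Spr\"ussel~\cite{DS} says that the canonical map from the first to the second
is onto, and that it has a non-trivial kernel if and only if $G$ has
infinitely many circuits, that is, if and only if $\cH_1(|G|)$ is not finitely
generated.

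The space $|G|$ is a one-dimensional Peano continuum, so it embeds
in~$\RR^3$. For every Peano continuum $X$ there is a canonical map
$f\colon H_1(X)\to\cH_1(X)$, and Eda and Kawamura~\cite{EKsurj} proved that it
is onto. Its kernel $K(X)$ is less well understood. For the Hawaiian earring
it is isomorphic to
$$\Sp:=\Z^\N\big/\textstyle\bigoplus_\N\Z$$
\cite{EKearring}, and Eda~\cite{Eda16} showed that every one-dimensional Peano
continuum has either the homology of a finite graph or that of the earring.
Beyond dimension one, the strongest result we know is due to Conner, Herfort,
Kent and Pave\v{s}i\'c~\cite{CHKP}: if $X\sub\RR^3$, then $K(X)$ is a cotorsion
group and a direct summand of~$H_1(X)$. This does not say when $K(X)$ is
non-trivial, or which group it is. They conjecture that for $X\sub\RR^3$ it is
always either trivial or isomorphic to~$\Sp$ \cite[Conjecture~3]{CHKP}.

Our first aim is to extend the theorems of Diestel and Spr\"ussel and of Eda to
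all Peano continua $X\sub\RR^3$, of any dimension. We show that if $\cH_1(X)$ is
not finitely generated, then $K(X)$ has $\Sp$ as a direct summand, equals $\Sp$
modulo torsion, and is determined up to isomorphism by its torsion subgroup
(Theorem~\ref{main}). For these continua, the conjecture thus holds precisely
when $H_1(X)$ is torsion-free, as it is for instance when $X$ is planar.

The proofs for graphs work with reduced infinite words, which are not available
in higher dimensions. We map $X$ into complements of links instead. Modulo its
third lower central term, the group of an $n$-component link has only $n$
relations among its $\binom n2$ basic commutators. A counting argument then
finds arbitrarily small loops of arbitrarily large commutator length, and
infinite products of these are not boundaries. This last principle is familiar;
see Karimov and Repov\v{s}~\cite{KR} or Corson~\cite{Corson}.

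Our second aim is to decide whether torsion can occur. By Alexander duality,
there is none in the first homology of polyhedra or open sets in~$\RR^3$, nor in
the first \v{C}ech group of compact sets. Whether the singular homology of an
arbitrary subset of $\RR^3$ can have torsion is a folklore question. We
construct a two-dimensional Peano continuum $X\sub\RR^3$ for which $H_1(X)$ has
elements of order~2 (Theorem~\ref{torsion}), and we know of no earlier example.
In particular, the conjecture is false. Our space is the union of two copies of
a non-orientable band surface that cross along a lamination without closed
leaves. To show that its torsion cycles are not boundaries we count how paths
run along a fixed arc, an idea related to the counting invariant of
\cite[Section~6]{DS}.

Finally, we show that three is the largest ambient dimension in which the
theorem of Diestel and Spr\"ussel survives: there is a Peano continuum in
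$\RR^4$ for which $f$ is an isomorphism onto~$\Z^\N$ (Theorem~\ref{four}).

Some questions remain open. If $\cH_1(X)$ is finitely generated, then $K(X)$
may still be non-trivial, as for Griffiths' double cone, and we do not know
whether the conjecture holds modulo torsion in that case too. Nor do we know
whether $H_1(X)$, for $X\sub\RR^3$, can have elements of finite order greater
than~2, or whether $\pi_1(X)$ can have torsion.

\section{Terminology and basic facts}

For topology we follow Hatcher~\cite{Hatcher}, for abelian groups
Fuchs~\cite{Fuchs}. Homology has integer coefficients, $\N=\{1,2,\dots\}$, and
$\cont=2^{\aleph_0}$. Homotopies of paths fix their endpoints unless they are
called free. The inverse of a path $\beta$ is~$\beta^-$.

A \emph{Peano continuum} is a compact, connected, locally connected metric
space. It is path-connected and locally path-connected. Since it has at most
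$\cont$ loops, its group $H_1$ has at most $\cont$ elements.

If $X\sub\RR^d$ is compact, then $\cH_1(X)$ is the inverse limit of the groups
$H_1(U)$ of its compact polyhedral neighbourhoods~$U$, and $f$ is induced by the
inclusions. So $K(X)$ consists of the classes that vanish in every neighbourhood
of~$X$. If $d=3$, Alexander duality says that linking numbers identify $H_1(U)$
with $\Hom(H_1(S^3\sm U),\Z)$. In the limit they give an isomorphism
\begin{equation}\label{alexander}
 \cH_1(X)\cong\Hom(H_1(S^3\sm X),\Z).
\end{equation}
In particular, $\cH_1(X)$ is torsion-free, and all the torsion of $H_1(X)$ lies
in~$K(X)$.

An abelian group $K$ is \emph{cotorsion} if $\Ext(\Q,K)=0$.

\begin{lemma}\label{known}
Let $X$ be a Peano continuum.
\begin{enumerate}[\rm(i)]
\item {\rm\cite{EKsurj}} The map $f\colon H_1(X)\to\cH_1(X)$ is onto.
\item {\rm\cite[Theorem~1, Corollary~2]{CHKP}} If $X\sub\RR^3$, then $K(X)$ is
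cotorsion and $H_1(X)\cong\cH_1(X)\oplus K(X)$, where $\cH_1(X)\cong\Z^\lambda$
for a countable cardinal~$\lambda$.
\end{enumerate}
\end{lemma}

The next lemma will allow us to recognize the kernel.

\begin{lemma}\label{algebra}
Let $K$ be a cotorsion group with at most $\cont$ elements. Let $T$ be its
torsion subgroup, and $D$ the largest divisible subgroup of~$T$. Assume that the
largest divisible subgroup of $K$ has torsion-free rank~$\cont$, and that
$K/(T+pK)$ has dimension $\cont$ over $\FF_p$ for every prime~$p$. Then
$$K\cong\Sp\oplus D\oplus\Ext(\Q/\Z,T)\qquad\text{and}\qquad K/T\cong\Sp.$$
\end{lemma}

\begin{proof}
By the structure theory of cotorsion groups \cite[\S\S54--55]{Fuchs} we have
$K=V\oplus D\oplus A\oplus C$, where $V$ is a $\Q$-vector space, $A$ is reduced,
torsion-free and algebraically compact, $C\cong\Ext(\Q/\Z,T)$, and $C/(C\cap T)$
is divisible. Hence $V$ has dimension~$\cont$, and so does
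$A/pA\cong K/(T+pK)$. A torsion-free algebraically compact group is determined
by the rank of its divisible part and the dimensions of its reductions modulo
the primes \cite[\S40]{Fuchs}. By a theorem of Balcerzyk, $\Sp$ is such a group
with all these invariants equal to~$\cont$ \cite[\S42]{Fuchs}. Thus
$V\oplus A\cong\Sp$. Adding the $\Q$-vector space $C/(C\cap T)$ changes none of
the invariants, so $K/T\cong\Sp$ as well.
\end{proof}

A path is \emph{reduced} if it is constant, or if none of its restrictions to a
non-trivial closed interval is a null-homotopic loop. We write $\equiv$ for
equality up to reparametrization, and omit constant factors from concatenations.

\begin{lemma}[{\cite[Section~2]{Eda02}; see also \cite{CC}}]\label{reduced}
In a one-dimensional metric space, every path is homotopic to a reduced path,
which is unique up to reparametrization. If $\beta_1$ and $\beta_2$ are reduced
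paths with $\beta_1(1)=\beta_2(0)$, then there are reduced paths
$\beta'_1,\gamma,\beta'_2$ such that $\beta_1\equiv\beta'_1\gamma$ and
$\beta_2\equiv\gamma^-\beta'_2$, and $\beta'_1\beta'_2$ is reduced.
\end{lemma}

\section{\boldmath Comparing $H_1(X)$ with $\cH_1(X)$}

We can now state our results formally. The first determines the kernel of~$f$.

\begin{theorem}\label{main}
Let $X\sub\RR^3$ be a Peano continuum such that $\cH_1(X)$ is not finitely
generated. Let $T$ be the torsion subgroup of~$H_1(X)$, and $D$ the largest
divisible subgroup of~$T$. Then
$$K(X)\cong\Sp\oplus D\oplus\Ext(\Q/\Z,T)\qquad\text{and}\qquad
  K(X)/T\cong\Sp.$$
\end{theorem}

Together with Lemma~\ref{known}, this shows that two such continua have
isomorphic first homology groups as soon as the torsion subgroups are isomorphic.

\begin{corollary}\label{planar}
If $X$ is a one-dimensional or planar Peano continuum and $\cH_1(X)$ is not
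finitely generated, then $K(X)\cong\Sp$ and $H_1(X)\cong\Z^\N\oplus\Sp$.
\end{corollary}

\begin{proof}
In both cases $X$ embeds in~$\RR^3$, and $\pi_1(X)$ is locally free
\cite{CF,FZ}. So $H_1(X)$ is a direct limit of free abelian groups, and $T=0$.
\end{proof}

The one-dimensional case of Corollary~\ref{planar} is Eda's
theorem~\cite{Eda16}. For $X=|G|$ it contains the substantial implication of the
theorem of Diestel and Spr\"ussel, that $f$ is not injective if $G$ has
infinitely many circuits.

Our other two results show that Theorem~\ref{main} has to allow for torsion, and
that it does not extend to~$\RR^4$.

\begin{theorem}\label{torsion}
There is a two-dimensional Peano continuum $X\sub\RR^3$ such that $K(X)$
contains a direct sum of $\cont$ copies of~$\Z/2$. In particular, $K(X)$ is
neither trivial nor isomorphic to~$\Sp$. Moreover, $X$ can be chosen so that
$\cH_1(X)$ is not finitely generated.
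\end{theorem}

\begin{theorem}\label{four}
There is a two-dimensional Peano continuum $X\sub\RR^4$ such that
$\cH_1(X)\cong\Z^\N$ and $K(X)=0$.
\end{theorem}

We prove Theorem~\ref{main} in Sections \ref{small} and~\ref{products},
Theorem~\ref{torsion} in Sections \ref{bands} and~\ref{runs}, and
Theorem~\ref{four} in Section~\ref{dimfour}. The three proofs are independent.

\section{Small loops of large commutator length}\label{small}

In this section and the next, $X$ is as in Theorem~\ref{main} and $p$ is a fixed
prime. Knots and links are polygonal and oriented. We begin by finding a point
near which $X$ links many knots.

\begin{lemma}\label{point}
There is a point $x\in X$ such that for every neighbourhood $V$ of $x$ in $X$
and every $n\in\N$ there are loops $a_1,\dots,a_n$ in $V$ based at~$x$, and
disjoint knots $\kappa_1,\dots,\kappa_n$ in $S^3\sm X$, for which the matrix
$(\lk(a_i,\kappa_j))$ is invertible modulo~$p$.
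\end{lemma}

\begin{proof}
Put $N:=H_1(S^3\sm X)$, and let $\ell\colon H_1(X)\to\Hom(N,\FF_p)$ be given by
linking numbers modulo~$p$. Let us show that $\ell$ has infinite image. If
$N=\Z^n\oplus N'$, then $\Hom(N',\Z)\ne0$ by~\eqref{alexander}, as $\cH_1(X)$ is
not finitely generated. So $N'$ has a summand~$\Z$. By induction, $N$ has a
summand $\Z^n$ for every~$n$. Its $n$ coordinate functions are independent
modulo~$p$, and by \eqref{alexander} and Lemma~\ref{known}(i) they come from
elements of~$H_1(X)$.

Call an open set $V\sub X$ \emph{poor} if the loops in $V$ have only finitely
many images under~$\ell$. Suppose that every point lies in a poor set. Cover $X$
by finitely many non-empty path-connected open sets~$W_i$, so small that
$W_i\cup W_j$ is poor whenever $W_i$ meets~$W_j$. Pick a point in each~$W_i$, and
whenever $W_i$ meets~$W_j$ join their two points by a path $\pi_{ij}$ in
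$W_i\cup W_j$. By subdividing it, we see that any loop in $X$ is homologous to a
sum of loops in these sets $W_i\cup W_j$ and a cycle made up of the finitely many
paths~$\pi_{ij}$. Hence the image of $\ell$ is finitely generated, and therefore
finite, a contradiction.

So some point $x$ lies in no poor set. Given $V$ and~$n$, we may assume that $V$
is open and path-connected, and choose loops $a_1,\dots,a_n$ in $V$ at $x$ whose
images under $\ell$ are linearly independent. Since $N$ is generated by knots,
there are $n$ knots on which these $n$ functionals have an invertible matrix. A
small perturbation makes the knots disjoint.
\end{proof}

Fix such a point $x$ as the base point. Let $L\sub S^3\sm X$ be a link, let
$\Gamma:=\pi_1(S^3\sm L,x)$, and let $\Gamma'$ be its commutator subgroup. For
$q\in\N$ consider the abelian group
$$M(L,q):=\big(\Gamma'/[\Gamma,\Gamma']\big)\otimes\Z/q,$$
written additively. We denote elements of $\Gamma'$ and their images in $M(L,q)$
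by the same symbols. The \emph{length} $\|u\|$ of $u\in M(L,q)$ is the least
number of commutators $[a,b]$, with $a,b\in\Gamma$, whose sum is~$u$. In
$M(L,q)$ the commutator $[a,b]$ is a bilinear function of the classes of $a$ and
$b$ in $(\Gamma/\Gamma')\otimes\Z/q$. Therefore
\begin{equation}\label{norm}
 \|u+v\|\le\|u\|+\|v\|\qquad\text{and}\qquad\|du\|\le\|u\|
 \quad\text{for all }d\in\Z.
\end{equation}

\begin{lemma}\label{long}
Let $V$ be a neighbourhood of $x$ in~$X$, let $g,r\in\N$, and put $q:=p^r$. Then
there are a link $L\sub S^3\sm X$, and a product $w$ of commutators of loops in
$V$ based at~$x$, such that $\|dw\|>g$ in $M(L,q)$ for every integer $d$ not
divisible by~$q$.
\end{lemma}

\begin{proof}
Choose $n$ with $\binom n2>rn(2g+1)$. Let $a_1,\dots,a_n$ and
$L=\kappa_1\cup\dots\cup\kappa_n$ be given by Lemma~\ref{point}, and put
$M:=M(L,q)$. By a theorem of Milnor \cite[Theorem~4]{Milnor}, the group
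$\Gamma/[\Gamma,\Gamma']$ is obtained from the free nilpotent group of class~2 on
$n$ meridians by imposing $n$ relations, which say that each meridian commutes
with the corresponding longitude. These relators are central. So $M$ is the
quotient of $\bigwedge^2(\Z/q)^n$ by a subgroup with $n$ generators, and
$$|(q/p)M|\ \ge\ p^{\binom n2}/q^n\ >\ q^{2ng}.$$
On the other hand, $M$ contains at most $q^{2n}$ commutators, one of which is~0.
So it has at most $q^{2ng}$ elements of length at most~$g$. Hence there is a
$u\in M$ with $\|(q/p)u\|>g$. If $q$ does not divide~$d$, then $q/p$ is a
multiple of $d$ modulo~$q$, so $\|du\|>g$ by~\eqref{norm}.

The linking matrix is invertible modulo~$q$. So the $a_i$ generate
$(\Gamma/\Gamma')\otimes\Z/q$, and the $[a_i,a_j]$ generate~$M$. Let $w$ be a
product of these that represents~$u$.
\end{proof}

\section{Infinite products in the kernel}\label{products}

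We now combine the loops of Lemma~\ref{long} into elements of~$K(X)$. Nested
infinite products of the kind we use go back to Higman~\cite{Higman}; for their
use in homology see \cite{EKearring,Eda16,HH}.

Using Lemma~\ref{long}, choose recursively open balls
$B_1\supseteq B_2\supseteq\dots$ about $x$ with radii tending to~0, links
$L_k\sub S^3\sm X$, and loops~$w_k$, each a product of some number $c_k$ of
commutators of loops in $X\cap B_k$ at~$x$. We require that $B_{k+1}$
avoids~$L_k$ and that, with $q_k:=p^{2k}$ and $M_k:=M(L_k,q_k)$,
\begin{equation}\label{growth}
 \|dw_k\|>k+c_1+\dots+c_{k-1}\quad\text{in $M_k$ whenever $q_k\nmid d$.}
\end{equation}
Write $\Gamma_k:=\pi_1(S^3\sm L_k,x)$.

Let $S\sub\N$, and let $(m_k)$ be a sequence in~$\N$. Put $\eps_k:=1$ if $k\in S$,
and $\eps_k:=0$ otherwise. There are loops $z_k$ in $X\cap B_k$, based at~$x$,
such that
\begin{equation}\label{nested}
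 z_k=w_k^{\eps_k}\,z_{k+1}^{m_k}\qquad\text{for all }k\in\N.
\end{equation}
Indeed, let $z_n$ be constant and define $z_{n-1},\dots,z_1$ by~\eqref{nested}.
Increasing $n$ moves these loops by at most the diameter of~$B_n$, so they
converge uniformly as $n\to\infty$. The limit $z_k$ lies in the union of the
images of the $w_j$ with $j\ge k$, a compact subset of $X\cap B_k$.

As the $w_k$ are null-homologous in~$X$, we have $[z_k]=m_k[z_{k+1}]$
in~$H_1(X)$. Every neighbourhood of $X$ contains some~$B_n$, in which $z_n$ is
null-homotopic. Hence all the $[z_k]$ lie in~$K(X)$. Moreover, $z_{k+1}$ is
trivial in~$\Gamma_k$. So $z_1\in\Gamma'_k$, and
\begin{equation}\label{image}
 z_1=\sum_{j\le k}\eps_j\,m_1\cdots m_{j-1}\,w_j\qquad\text{in }M_k.
\end{equation}

Let $\xi_S$ denote the loop $z_1$ obtained with $m_k=1$ for all~$k$, and $\eta_S$
the loop $z_1$ obtained with $m_k=k+1$. In the second case, the $[z_k]$ generate a
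quotient of~$\Q$. Thus $[\eta_S]$ lies in a divisible subgroup of~$K(X)$.

Fix a family $\mathcal A$ of $\cont$ infinite subsets of~$\N$, any two of which
have finite intersection.

\begin{lemma}\label{independent}
Let $S_1,\dots,S_t\in\mathcal A$ be distinct, let $d_1,\dots,d_t\in\Z$, and let
$s\in\N$.
\begin{enumerate}[\rm(i)]
\item If $\sum_i d_i[\xi_{S_i}]\in p^sH_1(X)$, then $p^s$ divides every~$d_i$.
\item If $\sum_i d_i[\eta_{S_i}]=0$, then every $d_i$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider~$d_1$. There are infinitely many $k$ that lie in $S_1$
but in no other~$S_i$.

(i) In $\pi_1(X,x)$ we have $\prod_i\xi_{S_i}^{d_i}=b^{p^s}c$, where $c$ is a
product of some number $g$ of commutators. Take $k\ge\max\{g,s\}$ as above. In
$\Gamma_k$ we have $b^{p^s}\in\Gamma'_k$, and hence $b\in\Gamma'_k$, since
$\Gamma_k/\Gamma'_k$ is free abelian. By~\eqref{image}, the element $d_1w_k$ of
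$M_k$ is the sum of $p^sb+c$ and an integer combination of $w_1,\dots,w_{k-1}$.
Multiplying by $q_k/p^s$ removes the term~$p^sb$, so \eqref{norm} gives
$$\|(q_k/p^s)\,d_1w_k\|\le g+c_1+\dots+c_{k-1}.$$
By~\eqref{growth}, $q_k$ divides $(q_k/p^s)d_1$. Thus $p^s$ divides~$d_1$.

(ii) Now $\prod_i\eta_{S_i}^{d_i}$ is a product of some number $g$ of
commutators. For every $k\ge g$ as above, \eqref{image} gives
$\|d_1k!\,w_k\|\le g+c_1+\dots+c_{k-1}$ in~$M_k$. So $p^{2k}$ divides~$d_1k!$.
As $p^k$ does not divide~$k!$, it divides~$d_1$. Since $k$ can be arbitrarily
large, $d_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $K:=K(X)$ has torsion subgroup $T$ and at most $\cont$ elements, and it
is cotorsion by Lemma~\ref{known}(ii). By Lemma~\ref{independent}(ii), its largest
divisible subgroup has torsion-free rank~$\cont$.

Suppose that $\sum_id_i[\xi_{S_i}]\in T+pK$. Let $e\in\N$ annihilate the summand
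from~$T$, and let $p^s$ be the largest power of $p$ dividing~$e$. Then
$\sum_ied_i[\xi_{S_i}]\in p^{s+1}H_1(X)$, so $p$ divides every $d_i$ by
Lemma~\ref{independent}(i). Hence $K/(T+pK)$ has dimension~$\cont$. As the prime
$p$ was arbitrary, Lemma~\ref{algebra} applies.
\end{proof}

\section{A band space in three dimensions}\label{bands}

We turn to Theorem~\ref{torsion}. Here is the idea. Cut an interval into pieces,
and attach to each piece a half-twisted band that returns to the interval
elsewhere. In the resulting surface, the interval is homologous to its own
negative, up to arcs in the boundary. Take a second copy of this surface, with
the same boundary, that weaves through the first. The two copies of the interval
then form a cycle that is homologous to its negative. If the two surfaces crossed
in finitely many curves, we could cut and paste along these and obtain a chain
bounded by that cycle. We prevent this by letting them cross along the dense
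orbits of an interval exchange.

Let $\alpha>0$ satisfy $\alpha+\alpha^2+\alpha^3=1$, and divide the circle
$\RR/\Z$ into three arcs of lengths $\alpha$, $\alpha^2$ and~$\alpha^3$. The
\emph{Arnoux--Yoccoz map} swaps the two halves of each arc by translations, and
then rotates the circle by~$1/2$. It is minimal: its forward orbits are dense
\cite{Arnoux,AR}.

The midpoints of our three arcs divide the circle into three new arcs. Let $\phi$
reflect each new arc onto itself and then rotate the circle by~$1/2$. It is known
that, outside a finite set, $\phi^2$ is the Arnoux--Yoccoz map
\cite[Theorem~4.13]{BDFI}. This is also quickly checked. Let the original arcs be
$[0,a]$, $[a,a+b]$ and $[a+b,1]$, and put $c:=1-a-b$. For $a/2<t<a$, the point
$\phi(t)=(3a+b+1)/2-t$ lies in the new arc $[1-c/2,\,1+a/2]$, on which $\phi$ is
$t'\mapsto(a-c+1)/2-t'$. Hence $\phi^2(t)=t-a/2+1/2$ modulo~1, as required. The
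other five half-arcs follow by symmetry.

Cut the circle open, and subdivide the new arcs where necessary. We obtain two
subdivisions $I_1,\dots,I_r$ and $I'_1,\dots,I'_r$ of $[0,1]$ into closed
intervals, with $r\ge2$, and decreasing isometries $\phi_j\colon I_j\to I'_j$
that agree with $\phi$ except at endpoints. Call a point \emph{regular} if its
two-sided $\phi$-orbit avoids all these endpoints and the finite set mentioned
above. All but countably many points are regular, and every regular point has a
dense forward orbit under~$\phi^2$.

By an \emph{interval} of $[0,1]$ we shall mean a closed subinterval of positive
length. If an interval $I$ lies in some~$I_j$, we put $\phi I:=\phi_j(I)$;
otherwise $\phi I$ is undefined. This partial map on intervals is injective and
preserves lengths.

\begin{lemma}\label{dynamics}
\begin{enumerate}[\rm(i)]
\item For no interval $I$ are all the iterates $\phi I,\phi^2I,\dots$ defined.
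\item No step function $u\colon[0,1]\to\Z$ satisfies $u+u\circ\phi^{-1}=1$
outside a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t$ be a regular inner point of~$I$. Its forward orbit comes arbitrarily
close to a common endpoint of two of the~$I_j$. If all the iterates of $I$ were
defined, one of them would contain this endpoint in its interior, and the next
would be undefined.

(ii) Such a function satisfies $u\circ\phi^2=u$ outside a finite set. Some
regular orbit avoids this set, so $u$ is constant on a dense set. Being a step
function, $u$ is then constant outside a finite set, with $2u=1$. This is
impossible in~$\Z$.
\end{proof}

Choose distinct regular orbits $O_i=\{t_{i,n}\mid n\in\Z\}$ for $i\in\N$, with
$t_{i,n+1}=\phi(t_{i,n})$. As in Denjoy's construction, replace each $t_{i,n}$ by
a closed segment $G_{i,n}$ of length $2^{-i-|n|}$. This turns $[0,1]$ into a
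compact segment~$J$, with a monotone map $\pi\colon J\to[0,1]$ that collapses
the~$G_{i,n}$. Put $J_j:=\pi^{-1}(I_j)$ and $J'_j:=\pi^{-1}(I'_j)$. Each $\phi_j$
lifts to a decreasing homeomorphism $\psi_j\colon J_j\to J'_j$ that maps every
$G_{i,n}\sub J_j$ affinely onto~$G_{i,n+1}$.

For $\sigma\sub\N$ define a continuous function $s_\sigma$ on $J$ by
$$s_\sigma(y):=\begin{cases}
 (-1)^n\dist(y,\partial G_{i,n})&\text{if $y\in G_{i,n}$ and $i\in\sigma$,}\\
 0&\text{otherwise.}\end{cases}$$
Its graph $A_\sigma$ is an arc in the rectangle $P:=J\times[-1,1]$. Let
$$Z:=A_\es\cup A_\N.$$
This is a one-dimensional Peano continuum that contains every~$A_\sigma$. Write
$P_j,P'_j$ and $Z_j,Z'_j$ for the parts of $P$ and $Z$ over $J_j$ and~$J'_j$. Over
each endpoint of $J_j$ or $J'_j$ the space $Z$ has just one point. So $Z_j$ and
$Z'_j$ are path-connected retracts of~$Z$.

Put $s:=s_\N$. For $y\in J_j$, the numbers $s(y)$ and $s(\psi_jy)$ have opposite
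signs or both vanish. So there is a decreasing homeomorphism $\theta_y$ of
$[-1,1]$ that sends $-1,\,0,\,s(y),\,1$ to $1,\,0,\,s(\psi_jy),\,-1$ and is affine
between these points. It depends continuously on~$y$. Then
$$h_j\colon P_j\to P'_j,\qquad(y,v)\mapsto(\psi_j(y),\theta_y(v)),$$
is a homeomorphism. It reverses both coordinates, so it preserves the orientation
of the plane. For every~$\sigma$ it maps $A_\sigma\cap Z_j$ onto
$A_\sigma\cap Z'_j$, reversing the direction of this arc. In particular,
$h_j(Z_j)=Z'_j$.

Let $X$ be obtained from $Z$ by attaching the \emph{bands} $Z_j\times[0,1]$, for
$j=1,\dots,r$, identifying $(z,0)$ with $z$ and $(z,1)$ with~$h_j(z)$.

\begin{lemma}\label{embed}
The space $X$ is a two-dimensional Peano continuum that embeds in~$\RR^3$.
\end{lemma}

\begin{proof}
It is a connected finite union of Peano continua of dimension at most two, and it
contains a disc. We embed the larger space obtained from $P$ by attaching the
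solid bands $P_j\times[0,1]$ in the same way.

Place $P$ at height 0 in the box $P\times[-1,1]$. Move each $P_j$ up to height~1
while shrinking it towards its centre, and move each $P'_j$ down to height $-1$
likewise. The solids swept out meet only at height~0. For each~$j$, join the small
copy of $P_j$ on top of the box to the small copy of $P'_j$ at its bottom by an
untwisted solid tube outside the box, choosing these tubes disjoint. This embeds
solid bands whose attaching maps $P_j\to P'_j$ are the affine maps that are
increasing in both coordinates. Any two orientation-preserving homeomorphisms
between two discs are isotopic. So we can reparametrize the $j$th solid band in
such a way that its attaching map becomes~$h_j$.
\end{proof}

Regard each $A_\sigma$ as a path from left to right, and let
$\mu_\sigma\in H_1(Z)$ be the class of the loop $A_\sigma A_\es^-$.

\begin{lemma}\label{ordertwo}
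For every $\sigma\sub\N$ we have $2\mu_\sigma=0$ in~$H_1(X)$.
\end{lemma}

\begin{proof}
Define $\mu_{\sigma,j}$ and $\mu'_{\sigma,j}$ like~$\mu_\sigma$, using the parts
of $A_\sigma$ and $A_\es$ in $Z_j$ and in~$Z'_j$, respectively. Then
$\mu_\sigma=\sum_j\mu_{\sigma,j}=\sum_j\mu'_{\sigma,j}$. The map $h_j$ sends
$\mu_{\sigma,j}$ to~$-\mu'_{\sigma,j}$, so the $j$th band makes these two classes
equal in~$H_1(X)$. Summing over $j$ gives $\mu_\sigma=-\mu_\sigma$.
\end{proof}

\section{Counting runs along an arc}\label{runs}

It remains to show that no non-empty sum of distinct classes~$\mu_\sigma$, with
$\sigma\ne\es$, vanishes in~$H_1(X)$. For this we construct an invariant of cycles
in~$Z$.

Let $\Pi$ be the group of all formal sums $u=\sum_Iu(I)\,I$ of intervals
of~$[0,1]$, with integer coefficients, whose support contains for every $\eps>0$
only finitely many intervals of length at least~$\eps$. For $t<t'$ let
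$\langle t,t'\rangle\in\Pi$ be the interval~$[t,t']$, and put
$\langle t',t\rangle:=-\langle t,t'\rangle$ and $\langle t,t\rangle:=0$. Let
$\Pi_0$ be the subgroup generated by the elements
$$\langle t,t'\rangle+\langle t',t''\rangle-\langle t,t''\rangle.$$
It will be crucial that the elements of $\Pi_0$ have finite support.

Fix $\tau\sub\N$, and let $\bar\pi\colon Z\to[0,1]$ be the map
$(y,v)\mapsto\pi(y)$. A \emph{run} of a reduced path $\beta$ in $Z$ is a
non-trivial component $[a,b]$ of~$\beta^{-1}(A_\tau)$. Put
$$\nu(\beta):=\sum_{\text{runs }[a,b]}
  \big\langle\bar\pi\beta(a),\,\bar\pi\beta(b)\big\rangle.$$
The runs are disjoint and $\bar\pi\beta$ is uniformly continuous, so
$\nu(\beta)\in\Pi$. Clearly, $\nu(\beta)$ does not depend on the parametrization
of~$\beta$, and $\nu(\beta^-)=-\nu(\beta)$.

\begin{lemma}\label{hom}
There is a homomorphism $H_1(Z)\to\Pi/\Pi_0$ that sends the class of every reduced
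loop $\beta$ to $\nu(\beta)+\Pi_0$. If $\tau\ne\es$, it sends $\mu_\tau$ to
$\langle0,1\rangle+\Pi_0$, and every other $\mu_\sigma$ to zero.
\end{lemma}

\begin{proof}
Cutting a reduced path into two paths cuts at most one of its runs, so it changes
the total value of $\nu$ only by an element of~$\Pi_0$. Now let
$\beta_1\equiv\beta'_1\gamma$ and $\beta_2\equiv\gamma^-\beta'_2$ be as in
Lemma~\ref{reduced}. Then, modulo~$\Pi_0$,
$$\nu(\beta_1)+\nu(\beta_2)
  =\nu(\beta'_1)+\nu(\gamma)-\nu(\gamma)+\nu(\beta'_2)
  =\nu(\beta'_1\beta'_2).$$
So evaluating $\nu$ on reduced representatives defines a homomorphism from the
fundamental groupoid of $Z$ to the abelian group~$\Pi/\Pi_0$. This induces the
required map on~$H_1(Z)$, which sends $\mu_\sigma$ to
$\nu(A_\sigma)-\nu(A_\es)+\Pi_0$.

Clearly $\nu(A_\tau)=\langle0,1\rangle$. If $\sigma\ne\tau$, pick an $i$ in their
symmetric difference. The arcs $A_\sigma$ and $A_\tau$ are disjoint over the
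interior of every~$G_{i,n}$. As $O_i$ is dense, $\bar\pi$ is constant on every
common subarc of $A_\sigma$ and~$A_\tau$. Hence $\nu(A_\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Let $\Sigma$ be a finite non-empty set of non-empty subsets of~$\N$, and suppose
that $\mu:=\sum_{\sigma\in\Sigma}\mu_\sigma$ vanishes in~$H_1(X)$. Define $\nu$
with respect to some $\tau\in\Sigma$.

Consider the Mayer--Vietoris sequence for the cover of $X$ by the union of the
open bands $Z_j\times(0,1)$ and a neighbourhood of $Z$ that retracts to $Z$ along
the bands. It shows that the kernel of $H_1(Z)\to H_1(X)$ consists of the sums
$\sum_j(\zeta_j-(h_j)_*\zeta_j)$ with $\zeta_j\in H_1(Z_j)$. Hence there are
reduced loops $\beta_j$ in $Z_j$ such that
$$\mu=\sum_{j=1}^r\big([\beta_j]-[h_j\beta_j]\big)\qquad\text{in }H_1(Z).$$
Since $Z_j$ and $Z'_j$ are retracts of~$Z$, the loops $\beta_j$ and $h_j\beta_j$
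are reduced also in~$Z$.

Put $u:=\sum_j\nu(\beta_j)$. Every interval in the support of $u$ lies in
some~$I_j$, so we can form $\phi u:=\sum_Iu(I)\,\phi I$. The loops $\beta_j$ and
$h_j\beta_j$ have the same runs, and a run that contributes $\langle t,t'\rangle$
to $\nu(\beta_j)$ contributes $\langle\phi_jt,\phi_jt'\rangle$
to~$\nu(h_j\beta_j)$. As $\phi_j$ is decreasing, this gives
$\sum_j\nu(h_j\beta_j)=-\phi u$. By Lemma~\ref{hom}, therefore,
\begin{equation}\label{coboundary}
 u+\phi u=\langle0,1\rangle+\rho\qquad\text{for some }\rho\in\Pi_0.
\end{equation}

Let us show that $u$ has finite support. The right-hand side of
\eqref{coboundary} has finite support,~$\mathcal F$ say. If $u(I)\ne0$, then
$\phi I$ is defined. Unless $\phi I\in\mathcal F$, comparing the coefficients of
$\phi I$ in \eqref{coboundary} gives $u(\phi I)=-u(I)\ne0$, and we can repeat the
argument with~$\phi I$. By Lemma~\ref{dynamics}(i) this cannot go on forever, so
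some iterate of $I$ lies in~$\mathcal F$. Thus every interval in the support of $u$
has the same length as one of the finitely many intervals in~$\mathcal F$. Since
$u\in\Pi$, its support is finite.

All the sums in \eqref{coboundary} are therefore finite, and we may replace every
interval by its indicator function. This turns $u$ into an integer-valued step
function~$\bar u$, and $\rho$ into a function that vanishes outside a finite set.
Hence $\bar u+\bar u\circ\phi^{-1}=1$ outside a finite set, contradicting
Lemma~\ref{dynamics}(ii).

Together with Lemma~\ref{ordertwo}, this shows that the $\cont$ classes
$\mu_\sigma$ with $\sigma\ne\es$ form a basis of an $\FF_2$-vector space
in~$H_1(X)$. By Lemma~\ref{embed} and~\eqref{alexander}, they lie in~$K(X)$.

For the last assertion of the theorem, attach a Hawaiian earring to a highest point
of $X\sub\RR^3$, placing the rest of the earring above~$X$. The union retracts both
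to $X$ and to the earring. So its singular group contains~$H_1(X)$, and its
\v{C}ech group contains~$\Z^\N$.
\end{proof}

\section{A trivial kernel in four dimensions}\label{dimfour}

To prove Theorem~\ref{four} we start from a Hawaiian earring and make each of its
circles commute with all the later ones. For a single circle this can be done in
three dimensions, and we use the fourth to deal with the circles one at a time.

Let $C_1,C_2,\dots$ be pointed circles, and let $o$ be the base point of their
product. Inside this product, let $E_n$ be the earring formed by the circles $C_k$
with $k\ge n$, and let $Y_n:=C_n\times E_{n+1}$. Then
$E_{n+1}\sub E_n\sub Y_n$, and $\pi_1(E_n)$ maps onto
$\pi_1(Y_n)=\pi_1(C_n)\times\pi_1(E_{n+1})$. Put
$$X:=\{(o,0)\}\cup\bigcup_{n\in\N}\Big(\big(Y_n\times\{\tfrac1n\}\big)\cup
 \big(E_{n+1}\times[\tfrac1{n+1},\tfrac1n]\big)\Big).$$
We call the last coordinate the \emph{height}, and write $X_n$ for the part of $X$
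at height at most~$1/n$. The sets $X_n$ shrink to the point~$(o,0)$, and $X$ is a
two-dimensional Peano continuum.

\begin{lemma}\label{embedfour}
The space $X$ embeds in~$\RR^4$.
\end{lemma}

\begin{proof}
Call an embedding of an earring in $\RR^3$ a \emph{flower} if it draws the circles
as convex petals in consecutive sectors of an oriented plane, all within a
half-plane, with the petals ordered and oriented anticlockwise. Any two flowers are
isotopic, that is, joined by a path of embeddings.

Draw $E_{n+1}$ as a flower in the half-plane $\{x_1\ge1,\ x_2=0\}$, with $o$
at~$(1,0,0)$, and spin it about the $x_3$-axis. This defines an embedding $e_n$
of~$Y_n$ that maps $C_n$ to the unit circle in the plane $x_3=0$. Keeping this
circle fixed, we can turn $e_n(E_{n+1})$ about the $x_1$-axis into that plane, in
such a way that its petals are oriented like the circle. The result can be deformed
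within the plane into a flower. Hence the restriction of $e_n$ to $E_n$ is isotopic
to a flower, and so, for $n\ge2$, to the restriction of $e_{n-1}$ to~$E_n$.

Use $e_n$ at height~$1/n$, and these isotopies at the heights in between. Rescale
the slices by a continuous positive function of the height, so that they shrink to
the origin as the height tends to~0. Keeping the height as the fourth coordinate,
we obtain a continuous injection of the compact space $X$ into~$\RR^4$.
\end{proof}

\begin{lemma}\label{push}
Every loop in $X_n$ is freely homotopic in $X_n$ to a loop in
$E_n\times\{1/n\}$.
\end{lemma}

\begin{proof}
Let $F$ be obtained from $X_n$ by deleting $(Y_k\sm E_k)\times\{1/k\}$ for every
$k\ge n$. The slices of $F$ grow with the height, so raising all heights to $1/n$
deformation retracts $F$ onto $E_n\times\{1/n\}$. It thus suffices to move a given
loop $\gamma$ into~$F$. We may assume that $\gamma$ is based in~$F$.

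Choose disjoint open ranges of heights around the values~$1/k$, and for $k\ge n$
let $N_k$ be the part of $X_n$ in the $k$th range. The pair $(N_k,N_k\cap F)$
deformation retracts onto the copy of $(Y_k,E_k)$ at height~$1/k$. As $\pi_1(E_k)$
maps onto~$\pi_1(Y_k)$, every path in $N_k$ with endpoints in $F$ is homotopic in
$N_k$ to a path in~$F$. By compactness, the times at which $\gamma$ has height
$1/k$ are covered by the domains of finitely many disjoint subpaths of this kind.
Apply these homotopies for all $k$ at once. The result is continuous, since the
diameters of the $N_k$ tend to~0, and it moves $\gamma$ into~$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
The projections of $X$ to the circles $C_k$ assign to every loop its winding
numbers, and so define a homomorphism $\omega\colon H_1(X)\to\Z^\N$. It is onto,
since every sequence of winding numbers is realized by a loop in
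$E_1\times\{1\}$. It factors through~$f$, since the singular and the \v{C}ech
homology of a circle agree. By Lemmas \ref{known}(i) and~\ref{embedfour}, it
suffices to show that $\omega$ is injective.

Let $\gamma$ be a loop in $X_n$ whose winding numbers all vanish. By
Lemma~\ref{push} we can move it into $Y_n\times\{1/n\}$. As its winding number in
$C_n$ is zero, we can move it on into $E_{n+1}\times\{1/n\}$, and from there down
into~$X_{n+1}$. All this happens inside~$X_n$, and the winding numbers remain zero.
Starting with a loop in $X=X_1$, perform these free homotopies for $n=1,2,\dots$ in
turn. Since the $X_n$ shrink to a point, they combine to a contraction of the loop.
Hence $\omega$ is injective.
\end{proof}

\end{document}
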